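# Finite-Energy Chaotic Solitons of the Extended Harmonic Map Equations

Claude

*Autonomous unpublished manuscript*

**Abstract**

Exact, exponentially localized solutions of the extended harmonic map equations with chaotic internal motion are constructed in every space dimension. The smooth nonsingular compact flows that can occur as the internal motion of a soliton, for a positive potential with one vacuum, are determined completely. The Duffing, pendulum and Lorenz dynamics all occur with a flat target and a $C^{1,1}$ potential. Mixing solitons occur with a $C^\infty$ potential. Positive entropy is impossible for such soliton families, on any target, once the potential is $C^{2,\alpha}$.

**Introduction**

Chaos is a familiar feature of ordinary differential equations. Standard examples are the parametrically excited pendulum

$$\ddot y+c_1\dot y+(c_2+c_3\cos\varpi t)\sin y=0, \tag{1}$$

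the Duffing oscillator

$$\ddot y+c_1\dot y-c_2y+c_3y^3=c_4\cos\varpi t, \tag{2}$$

and the Lorenz model

$$\dot y_1=c_1(y_2-y_1),\quad \dot y_2=y_1(c_2-y_3)-y_2,\quad \dot y_3=y_1y_2-c_3y_3, \tag{3}$$

with constant $c_j$ and $\varpi$.

Ren and Duan [1,2] proposed that harmonic maps (HM) with a potential, called extended HM, have "chaotic solitons" $\Phi(\sigma)$, $\sigma=k_\mu x^\mu$, whose profiles obey (1) or (2). These waves are constant on hyperplanes and are not localized. Moreover, their ansatz gives two equations for one unknown, (26) and (27) of [1], and only one linear combination is solved. The remaining equation is a quadratic constraint on $d\Phi/d\sigma$, which a general orbit violates.

The strongest rigorous result in this direction that we know is due to Tao [3]. He showed that a compact nonsingular flow embeds in an extended HM equation on a spatial torus exactly when it has a "strongly adapted" 1-form. Huynh [4] treated homogeneous potentials. Tao's solutions are constant in space, so they have infinite energy on $\mathbb R^D$.

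Localization on $\mathbb R^D$ is a different problem, because frequencies above the mass are radiated away [5,6]. The usual non-radiating states, such as Q-balls [7,8] and breathers, are periodic or quasi-periodic. For nonlinear Schrödinger equations, Soffer conjectured that all localized solutions are almost periodic in time [9]. Chen, Holmer and Shen [10] recently disproved fixed-profile soliton resolution for the critical wave equation. In their example, radiation changes the shape of the core over increasingly long intervals. The solutions below emit no radiation, and their irregular motion never slows down.

Here we first derive a necessary condition on the internal motion of a localized soliton, and show how to complete an exterior solution to a soliton. We then prove three results.

1. The necessary condition is sufficient, with a $C^{1,1}$ potential. In particular, (1)–(3) occur exactly in solitons of finite energy.
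2. For flows of polynomial growth, the potential can be $C^\infty$. This gives mixing solitons, so the analogue of Soffer's conjecture fails for smooth Klein–Gordon systems.
3. For $C^{2,\alpha}$ potentials, the internal motion has zero entropy. The first result therefore cannot be improved to $C^{2,\alpha}$.

The method of prescribing the induced metric, applying Nash's theorem and choosing the potential last is Tao's [3,11], as is the use of adapted 1-forms and their time averages. The new elements are the non-radiating tails, their gluing to a core, the dimension-dependent criterion and the entropy obstruction.

**The Extended Harmonic Map Equations for Localized Solitons**

Let $(N,G)$ be a smooth Riemannian manifold. Let $V$ be a $C^1$ function on $N$ that vanishes at one point, the vacuum, and is positive elsewhere. We call $(N,G,V)$ a *model*. On Minkowski space $\mathbb R^{1+D}$, $D\ge1$, the extended HM equations are

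$$\Box\Phi^A+\Gamma^A_{BC}\,\eta^{\mu\nu}\partial_\mu\Phi^B\partial_\nu\Phi^C+G^{AB}\partial_BV=0, \tag{4}$$

where $\Box=\eta^{\mu\nu}\partial_\mu\partial_\nu=\partial_t^2-\Delta$. We write $r=|x|$.

By Nash's theorem [12], every smooth Riemannian manifold embeds smoothly and isometrically in some $\mathbb R^n$. We embed $N$ with the vacuum at $0$. If $\mathrm{II}$ is the second fundamental form, (4) becomes

$$\Box\Phi=\eta^{\mu\nu}\,\mathrm{II}_\Phi(\partial_\mu\Phi,\partial_\nu\Phi)-\nabla V(\Phi). \tag{5}$$

A closed Riemannian manifold also embeds isometrically in a unit sphere. To see this, replace each Euclidean coordinate $z_j$ by $(2n)^{-1/2}(e^{i\nu_1z_j},e^{i\nu_2z_j})$, with $\nu_1^2+\nu_2^2=2n$ and $\nu_1/\nu_2$ irrational.

Our constructions use the flat target $N=\mathbb R^n$. We say that $V$ is of *class $\mathcal Q$* if it is smooth away from $0$ and, for some $C$,

$$V(z)\ge C^{-1}|z|^2,\qquad |\nabla^jV(z)|\le C|z|^{2-j}\quad(j=0,1,2).$$

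Then $\nabla V$ is globally Lipschitz, so $V\in C^{1,1}$ and (4) is globally well posed in $H^1\times L^2$.

Let $K$ be a closed connected manifold with a smooth nowhere vanishing vector field $X$ and flow $\phi_t$. A *soliton family with internal flow* $(K,X)$ is a smooth map $F:K\times\mathbb R^D\to N$ such that:

(a) $\Phi_p(t,x)=F(\phi_tp,x)$ solves (4) for every $p\in K$;

(b) for some $c>0$, $F$ and each of its derivatives are $O(e^{-cr})$;

(c) different points $p$ give different Cauchy data.

These solutions have finite energy and are localized uniformly for all time. Their Cauchy data form a compact invariant set in every Sobolev space, and the evolution on this set is conjugate to $\phi_t$.

On $K\times\mathbb R^D$ we put $\Box=X^2-\Delta$, and we write $g_F=\langle dF,dF\rangle$ for the induced tensor. For any symmetric 2-tensor $g$, define

$$\mathcal Eg=\mathcal L_X(\iota_Xg)-\sum_i\mathcal L_{\partial_i}(\iota_{\partial_i}g),\qquad \operatorname{tr}g=g(X,X)-\sum_ig(\partial_i,\partial_i).$$

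For every vector field $Z$ we have $\mathcal L_Z\langle ZF,dF\rangle=\langle Z^2F,dF\rangle+\frac12d|ZF|^2$. Hence

$$\langle\Box F,dF\rangle=\mathcal Eg_F-\tfrac12d\operatorname{tr}g_F. \tag{6}$$

We call a tensor $g$ and a function $v$ a *balanced pair* if

$$\mathcal Eg=d\left(\tfrac12\operatorname{tr}g-v\right). \tag{7}$$

This condition is linear in $(g,v)$. Since $\mathrm{II}$ is normal to $N$, equations (5) and (6) show that $(g_F,V(F))$ is balanced for every soliton family. In particular, $V(F)$ is smooth and decays with all its derivatives.

Conversely, let $(g_F,v)$ be balanced, and let $\pi$ be a smooth left inverse of $F$ defined on an open subset of $\mathbb R^n$. Put

$$V_1(z)=v(\pi z)-\big\langle(\Box F)(\pi z),\,z-F(\pi z)\big\rangle. \tag{8}$$

Because $dv=-\langle\Box F,dF\rangle$, differentiation gives

$$V_1(F)=v,\qquad \nabla V_1(F)=-\Box F. \tag{9}$$

We now derive the necessary condition. A subscript $K$ denotes the part of a 1-form along $K$. Given a soliton family, define on $K$

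$$\theta_0=\int(\iota_Xg_F)_K\,dx,\qquad J=\int\langle XF,x\cdot\nabla F\rangle\,dx,$$

$$I_1=\int|\nabla F|^2dx,\qquad I_2=\int V(F)\,dx,\qquad a_0=\tfrac12I_1+I_2-\tfrac12\theta_0(X).$$

Integrating the $K$-part of (7) over $x$ gives $\mathcal L_X\theta_0=-da_0$. Multiplying its $dx_j$-component by $x_j$, summing and integrating gives the virial identity $XJ+I_1=Da_0$, a time-dependent form of Derrick's identity [13]. Therefore

$$Da_0=I_1+XJ,\qquad \theta_0(X)-(D-2)a_0=2I_2-XJ. \tag{10}$$

The functions $\theta_0(X)=\int|XF|^2dx$, $I_1$ and $I_2$ are nonnegative. If one of them vanished on an orbit segment, the solution would be static there, contradicting (c) and $X\ne0$. By compactness, their integrals over orbit segments of unit time have a positive lower bound.

Let $\theta$ and $a$ be the averages of $\phi_t^*\theta_0$ and $a_0\circ\phi_t$ over $0\le t\le S$. The average of $XJ$ is $O(1/S)$. For large $S$, (10) thus gives

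$$\mathcal L_X\theta=-da,\qquad a>0,\qquad \theta(X)>0,\qquad \theta(X)>(D-2)a. \tag{11}$$

We call $(K,X)$ *admissible in dimension $D$* if a smooth 1-form $\theta$ and a smooth function $a$ satisfy (11). Every internal flow is admissible. For $D\le2$, this is Tao's condition that $\theta(X)>0$ and $\mathcal L_X\theta$ is exact.

For an admissible flow, fix a Riemannian metric $h$ on $K$ with $\iota_Xh=\theta$. It is obtained by declaring $X$ orthogonal to $\ker\theta$, with squared length $\theta(X)$.

A *tail of radius $R$* is a smooth map $T:K\times\{r>R/2\}\to\mathbb R^{n_0}\setminus\{0\}$, together with a potential $V_0$ of class $\mathcal Q$, such that:

(T1) $\Box T=-\nabla V_0(T)$, and $T$ decays as in (b);

(T2) $g_T$ and $V_0(T)$ are invariant under $O(D)$ acting on $x$;

(T3) the value of $T$ determines $r$, the restriction of $T$ to $K\times\{r=2R\}$ is injective, and the full differential $dT$ is injective at each point of that set.

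**Gluing Lemma.** *Let $(K,X)$ be admissible and have a tail of radius $R$. Let $w:K\to\mathbb R^l$ be smooth, and let $\psi_0$ be a smooth radial function supported in $r<R$. Then there is a soliton family $F$ with a flat target and a potential $V$ of class $\mathcal Q$, such that the first $l$ components of $F$ are $\psi_0(x)w(p)$ and $F(\cdot,0)$ is an embedding. If $V_0=\frac12m^2|z|^2$, then $V=\frac12m^2|z|^2$ outside a compact set not containing $0$.*

*Proof. Step 1: correcting the cut-off tail.* Choose a radial cutoff $\chi$ that is $0$ for $r\le2R/3$ and $1$ for $r\ge3R/4$. Put

$$F_0=(\psi_0w,\chi T),\quad v_0=\chi V_0(T),\quad \ell=\tfrac12\operatorname{tr}g_{F_0}-v_0,\quad \beta=\mathcal Eg_{F_0}-d\ell.$$

The error $\beta$ is $O(D)$-invariant and vanishes for $r\ge R$. With $\theta_1=\int(\iota_Xg_{F_0})_K\,dx$ and $L=\int\ell\,dx$, we have

$$\int\beta_K\,dx=\mathcal L_X\theta_1-dL.$$

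Let $\mu(x)$ be a smooth radial function of integral $1$ supported in $r<R$. With $\bar\theta=\theta/\theta(X)$, set

$$g_1=-\mu\,\big[\theta_1\otimes\bar\theta+\bar\theta\otimes\theta_1-\theta_1(X)\,\bar\theta\otimes\bar\theta\big].$$

Then $\mathcal Eg_1=-\mu\mathcal L_X\theta_1$, so $\beta'=\beta+\mathcal Eg_1+d(\mu L)$ satisfies $\int\beta'_K\,dx=0$. Since $\beta'_K$ is radial, the smooth form

$$\xi(p,x)=\int_0^1s^{D-1}\beta'_K(p,sx)\,ds$$

vanishes for $r\ge R$. It satisfies $\sum_i\partial_i(x_i\xi)=\beta'_K$. For $g_2=\xi\otimes(x\cdot dx)+(x\cdot dx)\otimes\xi$ we obtain

$$\mathcal Eg_2=X(\xi(X))\,x\cdot dx-\beta'_K.$$

Thus $\beta'+\mathcal Eg_2$ has only $dx$-components, is $O(D)$-invariant and vanishes for $r\ge R$. It therefore equals $d_xe$ for a smooth function $e(p,x)$ that vanishes for $r\ge R$. The tensor $g_3=e\,|dx|^2$ has $\mathcal Eg_3=-d_xe$.

Put $g_c=g_1+g_2+g_3$. Then $\mathcal E(g_{F_0}+g_c)=d(\ell-\mu L)$, so

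$$(g_{F_0}+g_c,\ v_1),\qquad v_1=v_0+\mu L+\tfrac12\operatorname{tr}g_c, \tag{12}$$

is balanced. For $r\ge R$ we have $g_c=0$ and $v_1=V_0(T)$.

*Step 2: realizing the correction.* Let $\psi(x)$ be smooth and radial, equal to $1$ for $r\le R$, positive for $r<2R$ and zero for $r\ge2R$. Put $\gamma=h+a|dx|^2$. By (11),

$$\mathcal E(\psi^2\gamma)=-\psi^2da-a\,d(\psi^2)=-d(\psi^2a).$$

This identity, and (6) applied to $\psi$, give the balanced pairs

$$\Big(\psi^2\gamma,\ \tfrac12\psi^2[\theta(X)-(D-2)a]\Big),\qquad (g_\psi,v_\psi),\quad v_\psi=-\int_r^\infty\psi'\Delta\psi\,dr'. \tag{13}$$

For large $\lambda$, the tensor $\lambda\gamma+g_c$ is a Riemannian metric on the closed manifold $K\times(\mathbb R/6R\mathbb Z)^D$. Let $U$ be an isometric embedding of it in a unit sphere, and put

$$F=(\psi_0w,\ \chi T,\ \psi U).$$

Since $|U|=1$ and $\psi^2g_c=g_c$, we have $g_F=g_{F_0}+g_c+g_\psi+\lambda\psi^2\gamma$. By (12) and (13), $(g_F,v)$ is balanced for

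$$v=v_1+v_\psi+\tfrac\lambda2\psi^2[\theta(X)-(D-2)a].$$

The function $v_1+v_\psi$ does not depend on $\lambda$. It is positive for $r\ge2R$, hence for $r\ge2R-\varepsilon_0$ with some $\varepsilon_0>0$. On the remaining compact set, the coefficient of $\lambda$ is positive by (11). We take $\lambda$ so large that $v>0$ everywhere.

*Step 3: the potential.* Write $z=(z',z'')$, where $z'$ denotes the components occupied by $\chi T$. Extend $V_0$ by

$$\tilde V_0=\zeta_0V_0(z')+(1-\zeta_0)\tfrac12m^2|z'|^2+\tfrac12m^2|z''|^2.$$

Here $0\le\zeta_0\le1$ is smooth away from $0$, homogeneous of degree zero, equal to $1$ for $|z''|\le|z'|$ and equal to $0$ for $|z''|\ge2|z'|$. We take $m=1$ unless $V_0=\frac12m^2|z'|^2$. Then $\tilde V_0$ is of class $\mathcal Q$ and satisfies (9) for $r\ge2R$.

For $r<2R$, the value of $F$ determines $U$ smoothly. For $r\ge2R$, we have $F=(0,T,0)$. With (T3), this shows that $F$ is an injective immersion on the compact set $\{r\le2R\}$. It is therefore an embedding on $\{r<2R+\varepsilon\}$ for some $\varepsilon>0$. On a thin tubular neighbourhood $\mathcal O$ of the image of this set, (8) defines a smooth $V_1>0$ satisfying (9).

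The compact sets $C_1=F(\{r\le2R\})$ and $C_2=F(\{r\ge2R+\varepsilon\})\cup\{0\}$ are disjoint, by (T3) and because $T\neq0$. Choose $\zeta\in C_c^\infty(\mathcal O\setminus C_2)$ with $0\le\zeta\le1$ and $\zeta=1$ near $C_1$, and put

$$V=\zeta V_1+(1-\zeta)\tilde V_0.$$

This equals $V_1$ near $C_1$ and $\tilde V_0$ near $C_2$. At the remaining points of the image of $F$, the two functions have the same value and gradient. Hence $\Box F=-\nabla V(F)$ everywhere. Property (b) follows from (T1). Property (c) holds because $U(\cdot,0)$, and hence $F(\cdot,0)$, is an embedding. ∎

**Chaotic soliton solutions of finite energy**

We now construct a tail for every admissible flow. Let $U_0$ embed $(K\times S^1,\,h+a\,d\sigma^2)$ isometrically in a unit sphere. Define $b(r)$ and $\sigma(r)$ by

$$\sigma'(r)=\sqrt{b(r)},\qquad b(r)=2\int_0^\infty(1+s/r)^{D-1}e^{-2s}ds.$$

Then $b\ge1$ is a polynomial in $1/r$ that tends to $1$ as $r\to\infty$, and

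$$(r^{D-1}e^{-2r}b)'=r^{D-1}(e^{-2r})'. \tag{14}$$

We take

$$T(p,x)=e^{-r}\big(U_0(p,\sigma(r)),\ x/r\big). \tag{15}$$

Its induced tensor is $g_T=g'+g_Y$, where $g'=e^{-2r}(h+ab\,dr^2)$ and $Y=e^{-r}(1,x/r)$. By (11) and (14),

$$\mathcal Eg'=-e^{-2r}da-a\,r^{1-D}(r^{D-1}e^{-2r}b)'\,dr=-d(e^{-2r}a).$$

Direct differentiation gives

$$\langle\Box Y,dY\rangle=e^{-2r}\Big(2-\frac{2(D-1)}r-\frac{D-1}{r^2}\Big)dr=-d\Big[e^{-2r}\Big(1-\frac{D-1}r\Big)\Big].$$

Therefore $(g_T,v)$ is balanced for

$$v=e^{-2r}\Big[\tfrac12\theta(X)+\tfrac12(2-b)a+1-\frac{D-1}r\Big], \tag{16}$$

and $v\ge e^{-2r}=\frac12|T|^2$ for large $r$.

To construct $V_0$, write $\hat z=z/|z|$ and $r(z)=-\log(|z|/\sqrt2)$. The sets

$$\Sigma_\sigma=\{2^{-1/2}(U_0(p,\sigma),\omega):p\in K,\ \omega\in S^{D-1}\},\qquad\sigma\in S^1,$$

form a smooth compact family of submanifolds of the unit sphere, so they have tubular neighbourhoods of a common width. For $\hat z$ near $\Sigma_{\sigma(r(z))}$, let $(p,\omega)$ label the nearest point, and put $\pi(z)=(p,r(z)\omega)$. This is a left inverse of $T$.

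For large $r$, the functions $e^rT$, $e^r\Box T$ and $e^{2r}v$ have bounded derivatives of every order in $(p,\omega,r)$. Formula (8), applied to $T$, thus has the form $|z|^2H(\hat z,r(z))$, where $H$ and each of its derivatives are bounded. We have $H\ge\frac12$ on $\Sigma_{\sigma(r)}$, so $H\ge\frac14$ on a neighbourhood of fixed width.

Use cutoffs in $r$ and in the squared distance to $\Sigma_{\sigma(r)}$ to interpolate between $H$ and the constant $\frac12$, leaving $H$ unchanged near $\Sigma_{\sigma(r)}$ for large $r$. Multiplying by $|z|^2$ gives a potential $V_0$ of class $\mathcal Q$. By (9), (15) and (16), conditions (T1)–(T3) hold for all large $R$. Together with (11) and the Gluing Lemma, this proves the following.

**Theorem 1.** *Let $D\ge1$. A flow $(K,X)$ is the internal flow of a soliton family of some model on $\mathbb R^{1+D}$ if and only if it is admissible in dimension $D$. In that case, the target can be taken flat and the potential of class $\mathcal Q$. For any smooth $w:K\to\mathbb R^l$ and any radial $\psi_0\in C_c^\infty(\mathbb R^D)$, the model can be chosen so that the first $l$ components of $\Phi_p$ are $\psi_0(x)\,w(\phi_tp)$.*

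As a first example, take any smooth system $\dot y=f(t,y)$ on $\mathbb R^l$ that is periodic in $t$, and any ball $B\subset\mathbb R^l$. Cut $f$ off outside a larger ball and regard it as a field on a torus $\mathbb T^l$. As in [3], put $K=\mathbb T^l\times S^1$ and $X=(f,1)$, where the circle carries the time variable. Then $\theta=dt$ and $a=1/D$ satisfy (11). Choosing $w=y$ on $B$, we obtain one model whose solitons satisfy

$$(\Phi^1,\dots,\Phi^l)(t,x)=\psi_0(x)\,y(t) \tag{17}$$

for every solution $y$, for as long as it stays in $B$.

This applies to (2) in the variables $(y,\dot y)$ and to (1) in the variables $(\cos y,\sin y,\dot y)$. It also applies to (3), including its whole strange attractor at the classical parameters [14]. A Lorentz boost turns $y(t)$ into $y(k_\mu x^\mu)$, with $k$ a unit timelike vector. We thus obtain the profile proposed in [1], now inside a moving localized envelope and with all the field equations satisfied.

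As a second example, take the geodesic flow on the unit tangent bundle of a closed hyperbolic surface. Its contact form satisfies (11) with $a=1/D$. The resulting solitons have Anosov internal motion with positive entropy.

The dependence of (11) on $D$ is a real restriction. On $(\mathbb R/2\pi\mathbb Z)^2$, let

$$X=\sin y_1\,\partial_{y_1}+(2+\cos y_1)\,\partial_{y_2}.$$

For $D\le2$, the choice $\theta=dy_2$, $a=2-\cos y_1$ satisfies (11). Suppose that some $\theta,a$ satisfy (11) with $D\ge3$, and put $E=\theta(X)+a$. Cartan's formula gives $\iota_Xd\theta=-dE$, so $XE=0$. The closed orbits $y_1=0$ and $y_1=\pi$ are joined by every other orbit. Hence $E$ is constant, and then $d\theta=0$.

The two closed orbits are homologous, so $\theta$ has the same integral over both. But their periods are $2\pi/3$ and $2\pi$, while $E/2<\theta(X)<E$, a contradiction. This flow therefore occurs on spatial tori [3] and in solitons for $D\le2$, but in no soliton family for $D\ge3$.

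**Mixing soliton solutions for smooth potentials**

The potential of Theorem 1 need not be smooth at the vacuum. To remove this defect, we use a tail that solves the free Klein–Gordon equation and contains only frequencies below the mass. Representing a flow by band-limited signals is a known device in topological dynamics [15]. Here the signals must also depend smoothly on $p$.

We say that $(K,X)$ has *polynomial growth* if, for every $u\in C^\infty(K)$ and every $j$, the norm $\|u\circ\phi_t\|_{C^j}$ is bounded by a polynomial in $|t|$. Assume this, and let $u$ be an embedding of $K$ in a Euclidean space. Take a real even $\vartheta\in C_c^\infty(-1,1)$ with $\vartheta(0)=1$. Its inverse Fourier transform $\check\vartheta$ is a Schwartz function of integral $1$. By dominated convergence,

$$u_\Lambda(p)=\int\check\vartheta(s)\,u(\phi_{s/\Lambda}p)\,ds$$

is smooth and tends to $u$ in $C^1$ as $\Lambda\to\infty$. Fix $\Lambda$ so that $u_\Lambda$ is an embedding, and put $m=2\Lambda$.

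Let $\mathcal Y(r)$ be the Yukawa potential, the positive decaying radial solution of $\Delta\mathcal Y=\mathcal Y$ for $r>0$. It has $\mathcal Y'<0$, and it and all its derivatives are $O(e^{-r})$ at infinity. For any $R>0$, define

$$k(s,r)=\frac1{2\pi}\int e^{i\omega s}\,\vartheta(\omega/\Lambda)\,\frac{\mathcal Y(r\sqrt{m^2-\omega^2})}{\mathcal Y(2R\sqrt{m^2-\omega^2})}\,d\omega. \tag{18}$$

This kernel is real and satisfies $(\partial_s^2-\Delta+m^2)k=0$. On the support of the integrand, $\sqrt{m^2-\omega^2}\ge\sqrt3\Lambda$. Integration by parts in $\omega$ then shows that, for $r\ge R/2$, $k$ and each of its derivatives are $O((1+|s|)^{-j}e^{-\Lambda r})$ for every $j$.

By polynomial growth, the map

$$T(p,x)=\Big(\int k(s,r)\,u(\phi_sp)\,ds,\ \ \mathcal Y(mr),\ \ \nabla_x[\mathcal Y(mr)]\Big) \tag{19}$$

is smooth and decays as in (b). Replacing $p$ by $\phi_tp$ replaces $k(s,r)$ by $k(s-t,r)$. Hence $(\Box+m^2)T=0$, which is (T1) with $V_0=\frac12m^2|z|^2$.

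An orthogonal transformation of $x$ acts on $T$ orthogonally, so (T2) holds. The second entry of (19) is nonzero and determines $r$. The last two entries together form an injective immersion in $x$. At $r=2R$, the first entry is the embedding $u_\Lambda(p)$. Thus (T3) holds, and the Gluing Lemma gives the following.

**Theorem 2.** *If an admissible flow has polynomial growth, the potential in Theorem 1 can be chosen in $C^\infty(\mathbb R^n)$, equal to $\frac12m^2|\Phi|^2$ near $0$ and outside a compact set, and with $F(\cdot,0)$ an embedding.*

For an example we use a theorem of Fayad [16]. There exist a vector $\nu\in\mathbb R^3$ with rationally independent entries and a positive analytic function $\varrho$ on $\mathbb T^3$ such that the flow of $X=\nu/\varrho$ is mixing for the normalized measure $\varrho\,dp$. As a time change of an irrational linear flow, it is uniquely ergodic.

The flow is $\phi_tp=p+s\nu$, where $s(t,p)$ is determined by

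$$t=\int_0^s\varrho(p+s'\nu)\,ds'.$$

We have $|s|\le|t|/\min\varrho$. Repeated implicit differentiation, in which one divides only by $\varrho$, bounds every $p$-derivative of $s$ by a polynomial in $|t|$. So the flow has polynomial growth.

Let $\theta$ be the average of $\phi_t^*(\nu\cdot dp)$ over a long time interval. It is closed, so $\mathcal L_X\theta=d(\theta(X))$. By unique ergodicity, $\theta(X)$ converges uniformly to a constant $c_0>0$ as the interval grows, and we may assume $|\theta(X)-c_0|\le\varepsilon$. Then $a=c_0+2\varepsilon-\theta(X)$ lies in $[\varepsilon,3\varepsilon]$, and (11) holds for small $\varepsilon$.

Theorem 2 therefore applies in every dimension. Let $A$ and $B$ be continuous functionals of the Cauchy data, evaluated along any one of these solitons, and let a bar denote the long-time average in $t$. Unique ergodicity and mixing give

$$\lim_{s\to\infty}\overline{A(t+s)B(t)}=\bar A\,\bar B. \tag{20}$$

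An almost periodic function whose autocovariance tends to zero is constant. Since $\Phi_p(t,0)$ is not constant, it is not almost periodic. The measure has full support, so mixing also implies that the image of any nonempty open set eventually meets two fixed open sets that are a positive distance apart. This is sensitive dependence on initial data.

**Corollary.** *For every $D\ge1$, there is a system $\Box\Phi+\nabla V(\Phi)=0$, with a smooth potential $V\ge0$ and a single massive vacuum, that has a compact invariant family of exponentially localized solutions on which the evolution is mixing and sensitive to initial data. Every member obeys (20), and none is almost periodic in time.*

**Absence of exponential chaos for smooth potentials**

We finally show that the loss of smoothness in Theorem 1 cannot be avoided. Consider a soliton family for any target, with $V$ locally $C^{2,\alpha}$, $0<\alpha\le1$. Suppose that, for some $\varepsilon>0$,

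$$\operatorname{dist}(\phi_tp,\phi_tq)\le Ce^{-\varepsilon t}\qquad(t\ge0). \tag{21}$$

We prove that $p=q$. We first obtain faster than exponential decay and then apply a Carleman estimate. This is the scheme used to exclude positive eigenvalues of Schrödinger operators [17]. Related uniqueness theorems for waves are given in [18].

Fix $0<\delta<\min(c,\varepsilon/2)$, and put $W=e^{\delta t}(\Phi_p-\Phi_q)$. By (b) and (21), $W$ and each of its derivatives are $O(e^{-\delta|t|-cr})$.

Near the compact closure of the image of $F$, extend $V$ to be constant along the normals to $N$, and extend $\mathrm{II}$ smoothly. Extend both to $\mathbb R^n$ with a cutoff. The Hessian $M=\nabla^2V(0)$ is symmetric and nonnegative. Subtracting the equations (5) for the two solutions gives

$$[(\partial_t-\delta)^2-\Delta+M]W=f,\qquad |f|\le Ce^{-\alpha cr}(|W|+|\partial W|), \tag{22}$$

where $\partial$ is the space-time gradient.

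*Faster than exponential decay.* Let $s_*\ge c$ be the supremum of all $s$ for which the $L^2$ norm of $W$ on the unit ball about $(t,x)$ is $O(e^{-sr})$, uniformly in $t$. Interpolate on these balls between $L^2$ and a high Sobolev norm, which is $O(e^{-\delta|t|})$. For each $s<s_*$ and each $j\geq0$, this gives an $\eta>0$ with

$$\partial^jW=O(e^{-\eta|t|-sr}). \tag{23}$$

Suppose that $s_*<\infty$. By (22) and (23), $f=O(e^{-\eta|t|-s_1r})$ for some $s_1>s_*$ and $\eta>0$. Fix $s\in(s_*,s_1)$.

Take a component of $W$ along an eigenvector of $M$, with eigenvalue $m_0^2\ge0$. Fourier transform in $(t,x_2,\dots,x_D)$, with dual variables $(\omega,\xi)$. Then

$$-\partial_{x_1}^2\hat W+\kappa^2\hat W=\hat f,\qquad \kappa^2=(i\omega-\delta)^2+|\xi|^2+m_0^2. \tag{24}$$

Since $\kappa^2\notin(-\infty,0]$, the root with $\kappa_1=\operatorname{Re}\kappa>0$ is real analytic in $\omega$. Separating real and imaginary parts gives

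$$(1-\delta^2/\kappa_1^2)(\kappa_1^2+\omega^2)=|\xi|^2+m_0^2.$$

Thus $\kappa_1\ge\delta$. For fixed $\xi$, $\kappa_1$ is nonincreasing in $|\omega|$ and tends to $\delta$ as $|\omega|\to\infty$.

For fixed $\xi$, consider

$$I(\omega)=\int e^{\kappa y}\hat f(\omega,y,\xi)\,dy.$$

Because $f$ decays exponentially in $t$, this function is real analytic on $\{\omega:\kappa_1<s_1\}$. Where $\kappa_1<c$, it vanishes by (24) and integration by parts. This includes all large $|\omega|$. Every component of $\{\kappa_1<s_1\}$ is unbounded, so $I=0$ on the whole set.

The bounded solution of (24) is

$$\hat W(x_1)=\frac1{2\kappa}\int e^{-\kappa|x_1-y|}\hat f(y)\,dy.$$

If $\kappa_1\ge s$, the kernel is bounded in modulus by $\delta^{-1}e^{s(y-x_1)}$. If $\kappa_1<s$, subtract $e^{-\kappa x_1}I/(2\kappa)=0$. The new kernel vanishes for $y<x_1$ and obeys the same bound. Plancherel's theorem and Minkowski's inequality now give

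$$\|W|_{x_1}\|_{L^2}\le\delta^{-1}e^{-sx_1}\int e^{sy}\|f|_{y}\|_{L^2}\,dy\le Ce^{-sx_1},$$

with norms taken in $(t,x_2,\dots,x_D)$. The constant does not depend on the direction chosen as the $x_1$-axis. This contradicts $s>s_*$. Hence (23) holds for every $s$.

*The Carleman estimate.* For large $\tau$, put

$$\varphi=\tau\big(2x_1+\sqrt{1+r^2}\big),\qquad \rho=(1+r^2)^{-3/2},\qquad Z=e^\varphi W.$$

By (23), $Z$ is a Schwartz function. We have

$$\tau\le|\nabla\varphi|\le3\tau,\quad \nabla^2\varphi\ge\tau\rho\,\mathrm{Id},\quad |\Delta^2\varphi|\le C\tau\rho,\quad |\Delta\rho|\le C\rho.$$

Equation (22) becomes $(\mathcal A+\mathcal B)Z=e^\varphi f$, with symmetric and antisymmetric parts

$$\mathcal A=\partial_t^2-\Delta-|\nabla\varphi|^2+\delta^2+M,\qquad \mathcal B=-2\delta\partial_t+2\nabla\varphi\cdot\nabla+\Delta\varphi.$$

Integration by parts over space-time gives

$$2\langle\mathcal AZ,\mathcal BZ\rangle=\int\Big(4\nabla^2\varphi(\nabla Z,\nabla Z)+\big[4\nabla^2\varphi(\nabla\varphi,\nabla\varphi)-\Delta^2\varphi\big]|Z|^2\Big).$$

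For large $\tau$, therefore,

$$\|e^\varphi f\|^2\ge\|\mathcal AZ\|^2+\int\rho\,\big(4\tau|\nabla Z|^2+3\tau^3|Z|^2\big). \tag{25}$$

To control the time derivative, integrate $\langle\mathcal AZ,\rho Z\rangle$ by parts. For large $\tau$, the term $-|\nabla\varphi|^2\rho$ dominates the other terms of order zero, so

$$\int\rho|\partial_tZ|^2\le\|\mathcal AZ\|\,\|\rho Z\|+\int\rho|\nabla Z|^2.$$

Multiply this by $\tau$, and use $\tau\|\mathcal AZ\|\|\rho Z\|\le\|\mathcal AZ\|^2+\tau^2\int\rho|Z|^2$. With (25) and (22), we obtain

$$\tau\int\rho\,(|\partial Z|^2+\tau^2|Z|^2)\le\|e^\varphi f\|^2\le C\int\rho\,(|\partial Z|^2+\tau^2|Z|^2),$$

where $C$ is independent of $\tau$. For large $\tau$ this forces $Z=0$, so $p=q$ by (c). The same argument applies with time reversed.

Two standard results finish the argument. By the stable manifold theorem [19], if an ergodic measure of a smooth diffeomorphism of a closed manifold has a negative Lyapunov exponent, then two distinct orbits approach each other exponentially. We have excluded this for $\phi_1$ and $\phi_{-1}$. By Ruelle's inequality [20], the entropy of an ergodic measure is at most the sum of its positive exponents. The variational principle then gives the following.

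**Theorem 3.** *Let $D\ge1$, and consider any model whose potential is locally $C^{2,\alpha}$ for some $\alpha>0$. For every soliton family, all Lyapunov exponents of all ergodic measures of the internal flow vanish, and its topological entropy is zero.*

**Conclusion**

The extended HM equations have chaotic solitons that are exact, exponentially localized and non-radiating, in every space dimension. Condition (11) describes exactly which internal flows are possible. With a $C^{1,1}$ potential, these include the pendulum, Duffing, Lorenz and hyperbolic geodesic dynamics. With a smooth potential, soliton families can be mixing but cannot have positive entropy.

The potential is designed for the given flow, and the use of Nash's theorem makes the number of field components large. No claim is made about stability, scalar equations or generic potentials. For smooth potentials, the case of admissible flows with zero exponents but faster than polynomial growth remains open.
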